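# Quantum fluctuations and recurrent instability of dark-soliton chains in trapped Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Bogoliubov vacuum of a chain of $n$ dark solitons in a harmonic trap at large chemical potential $\mu$. Away from a sparse set of resonances there are exactly $n$ anomalous modes, and we obtain the density of incoherent atoms in closed form. For every $n\ge2$, however, the chain never becomes permanently stable. It is dynamically unstable in infinitely many windows of $\mu$, where no quasiparticle vacuum exists, and the depletion diverges as a window is approached. We locate the windows and find their growth rates. The results are proved with error estimates.

---

A dark soliton in a trapped condensate oscillates like a particle of negative mass [1], and this motion appears in the Bogoliubov spectrum as a mode of positive norm and negative frequency. Law, Leung and Chu [2] found numerically, for $n\le4$, that a chain of $n$ solitons has $n$ such anomalous modes and that their vacuum fluctuations fill the notches with incoherent atoms. They gave a variational estimate for $n=2$. Dziarmaga and Sacha [3] analyzed the filling of a single notch, and stressed that the vacuum differs from the state prepared by phase imprinting.

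This picture presupposes a real spectrum. Chains with $n\ge2$ are unstable at weak coupling [4], and they are described as regaining stability at large $\mu$ [5]. In that regime Pelinovsky [6] studied the stationary states. Coles, Pelinovsky and Kevrekidis [7] derived the soliton frequencies variationally and found that all but the lowest grow like $\sqrt{\ln\mu}$. These frequencies must therefore cross the phonon frequencies. A crossing causes instability only if the two modes couple, which is delicate because solitons in a uniform gas do not radiate sound. Windows at such crossings were recently found numerically for one soliton in a linear trap [8]. We know of no determination of the coupling in the harmonic trap.

Here we compute this coupling and show that it does not vanish. We also prove that the picture of Ref. [2] holds between the resonances, for any number of solitons.

In trap units the condensate obeys

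$$-\tfrac12\Phi''+\tfrac12x^2\Phi+g\Phi^3=\mu\Phi,\qquad \int\Phi^2dx=1. \tag{1}$$

We consider real solutions with $n$ nodes and parity $(-1)^n$. They exist for every $\mu>n+\frac12$: the continuum bifurcating from the $n$-th Hermite function [9] preserves the node number, and $g\Phi^2\le\mu$ keeps it bounded at bounded $\mu$. We shall see that at large $\mu$ they lie on continuous branches, and we follow any one of these. With $\mathcal L=-\frac12\partial_x^2+\frac12x^2+2g\Phi^2-\mu$, the modes satisfy

$$\mathcal Lu+g\Phi^2v=\omega u,\qquad \mathcal Lv+g\Phi^2u=-\omega v,\qquad \int(u^2-v^2)\,dx=1. \tag{2}$$

The vacuum density of incoherent atoms is $\rho_n(x)=\sum_m v_m(x)^2$, with the zero mode omitted.

Throughout, $n$ is fixed and $\mu$ is large. We put $\varepsilon=1/\mu$ and $\lambda=\ln\mu$. The symbol $\delta$ denotes any quantity that is $O(\varepsilon^\gamma)$ for some $\gamma>0$, and $\tilde O$ ignores powers of $\lambda$. The positive constants $C$ and $\kappa$, and all exponents, depend only on $n$.

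The particle model is the Toda chain of Ref. [7]. Let $\mathbf q$ minimize $\frac12\sum q_j^2+8\mu^2\sum e^{-2(q_{j+1}-q_j)}$, so that

$$F_j\equiv16\mu^2e^{-2(q_{j+1}-q_j)}=\sum_{i>j}q_i. \tag{3}$$

Define a symmetric matrix $\mathsf M$ by

$$\mathbf c\cdot\mathsf M\mathbf c=\tfrac12|\mathbf c|^2+\sum_{j=1}^{n-1}F_j(c_{j+1}-c_j)^2. \tag{4}$$

Its eigenvalues are $\Omega_0^2=\frac12<\Omega_1^2<\dots<\Omega_{n-1}^2$, with unit eigenvectors $\mathbf E_k$. As $\mu\to\infty$, $F_j\sim\frac12\lambda j(n-j)$ and $\Omega_k^2\sim\frac12k(k+1)\lambda$ for $k\geq1$ [7]. The $\mathbf E_k$ tend to the discrete Chebyshev polynomials, and differentiating (3) gives $d\Omega_k^2/d\lambda\to\frac12k(k+1)$.

For a small fixed $\nu>0$, chosen below, we define the resonance intervals

$$I_{kl}=\{\mu:\ |\Omega_k^2-\tfrac12l(l+1)|\le\mu^{-\nu}\},\qquad k,l\ge1.$$

They have relative width $O(\mu^{-\nu})$ and lie at $\ln\mu\sim l(l+1)/[k(k+1)]$. Our findings are the following.

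**(I)** *If $\mu$ lies in no $I_{kl}$, all frequencies are real and there are exactly $n$ anomalous modes, with $\omega=-\Omega_k+\delta$. Uniformly for $|x|\le\sqrt{\mu/2}$,*

$$\rho_n(x)=\frac{\mu^{3/2}}8\Big[\sum_{j=1}^nC_j\,\mathrm{sech}^4(\sqrt\mu\,x-q_j)+\delta\Big],\qquad C_j=\sum_{k=0}^{n-1}\frac{E_k(j)^2}{\Omega_k}. \tag{5}$$

*All the other modes together contribute only $\tilde O(\mu^{5/4})$.*

**(II)** *Let $n\ge2$. For every odd $k\le n-1$ and every sufficiently large even $l$, the interval $I_{kl}$ contains an open window in which a frequency is complex. At one point of the window the growth rate is*

$$\Gamma_{kl}=2^{-11/4}(l-1)(l+2)\sqrt{2l+1}\;|P_l(0)|\;\Big|\sum_jjE_k(j)\Big|\;\mu^{-3/2}(1+\delta)>0, \tag{6}$$

*where $P_l$ is the Legendre polynomial.*

**(III)** *Each interval in (II) contains a point at which two modes of real frequency merge. The number $\int v^2dx$ of incoherent atoms in each of them diverges as this point is approached.*

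The proof separates perturbations that move the nodes from those that do not, and then eliminates the latter, in the spirit of the Krein matrix [10].

We first locate the nodes. Set $y=\sqrt\mu\,x$, $\psi=\sqrt{g/\mu}\,\Phi$, $W=\varepsilon^2y^2/2$ and $R=\sqrt2/\varepsilon$, and measure frequencies in units of $\mu$. Then $\psi''=2(W+\psi^2-1)\psi$.

The positive solution $\varphi\le1$ of this equation is even and decreases with $|y|$. We use two published estimates (Ref. [11], as stated in Eqs. (6) and (7) of Ref. [7]). The difference $\varphi-(1-W)_+^{1/2}$ is $O(\varepsilon^{1/3})$ everywhere. For $|y|\le3R/4$ it is $O(\varepsilon^2)$, with derivative $O(\varepsilon^3)$. The first estimate and Harnack's inequality on the scale $\varepsilon^{-1/3}$ give $\varphi(R)\ge\kappa\varepsilon^{1/3}$.

The ratio $f=\psi/\varphi$ obeys

$$(\varphi^2f')'=-2\varphi^4f(1-f^2). \tag{7}$$

Integration over an interval on which $|f|>1$ gives a contradiction, so $|f|\le1$. Hence $|f|$ has one maximum between neighboring nodes $y_j$, and it increases outward beyond the extreme ones. By Sturm comparison, in $|y|\le3R/4$ it cannot stay below $3/4$ over more than a fixed length without a node. The maximum principle then bounds $1-|f|+|f'|$, for $|y|\le R/2$, by $Ce^{-\kappa d}$, where $d$ is the distance to the nearest node.

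There is an exact force balance,

$$D(y)\equiv\frac{\varphi'^2-\psi'^2}2+\frac{(\varphi^2-\psi^2)^2}2-\frac{(\varphi^2-\psi^2)\varphi''}{2\varphi}=\varepsilon^2\int_y^\infty t\,\varphi^2(1-f^2)\,dt, \tag{8}$$

since both sides vanish at infinity and have the same derivative. No node lies beyond $R$. For $0<y\le R/2$ the left side is at most $C(1-|f|+|f'|)$, while a node in $(y+1,R]$ makes the right side at least $\kappa\varepsilon^3$. So no node can follow a gap longer than $C\lambda$, and all $|y_j|\le C\lambda$.

We call $Q=\{|y|\le\lambda^2\}$ the core, and the points of $Q$ nearest to $y_j$ the $j$-th cell. On $Q$ we now have $D=\tilde O(\varepsilon^2)$ and

$$2D=(1-f^2)^2-f'^2+\tilde O(\varepsilon^2)(1-f^2+|f'|). \tag{9}$$

Let $m_j$ be the maximum point of $|f|$ in $(y_j,y_{j+1})$, and put $e_j=1-|f(m_j)|$. By (8), $D(m_j)\ge\kappa\varepsilon^2$. Therefore $\kappa\varepsilon\le e_j=\tilde O(\varepsilon)$ and $D(m_j)=2e_j^2(1+\delta)$.

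Where $1-|f|\ge\varepsilon^{1/2}$, Eq. (9) gives $|f|=\tanh(|y-y_j|+\delta)$. Where $1-|f|\le\varepsilon^{1/2}$, Eq. (7) gives $1-|f|=(1+\delta)e_j\cosh2(y-m_j)$. Comparison at the two junctions yields $e_j=4e^{-(y_{j+1}-y_j)}(1+\delta)$.

Equation (8) at $m_j$ now says that the nodes satisfy (3) up to an error $\delta$. The function minimized by $\mathbf q$ has Hessian at least $1$, so

$$y_j=q_j+\delta,\qquad \psi=\tau_j\tanh(y-y_j)+\delta\ \text{ in cell }j,\qquad \tau_j=\pm1. \tag{10}$$

By the differential equation, the second relation also holds for derivatives.

We turn to the fluctuations. Put $a=u+v$, $b=u-v$ and

$$L_-=-\tfrac12\partial_y^2+W+\psi^2-1,\qquad L_+=L_-+2\psi^2.$$

Equation (2) becomes $L_+a=\omega b$, $L_-b=\omega a$. Let $\Sigma$ be the space with norm $\|p\|_\Sigma^2=\int[p'^2+(1+W)p^2]$, and let $X$ be its subspace orthogonal to $\psi$ in $L^2$. For $\sigma=\omega^2\ne0$ the problem is equivalent to

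$$A(a,\cdot)=\sigma B(a,\cdot)\ \text{ on }X,\qquad A(a,p)=\langle a,L_+p\rangle,\quad B(a,p)=\langle a,L_-^{-1}p\rangle.$$

We write $A[a]=A(a,a)$. A normalized mode has $A[a]=\omega$, so anomalous modes are those with $A[a]<0$.

Let $H_0\subset\Sigma$ consist of the functions that vanish at every node. For $h=\psi\eta\in H_0$,

$$A[h]=\int\big(\tfrac12\psi^2\eta'^2+2\psi^4\eta^2\big). \tag{11}$$

Hardy's inequality at the nodes shows that $A[h]$ controls the $H^1$ norm of $h$ on $|y|\le R/2$, uniformly in $\varepsilon$.

To control the edge of the cloud, let $\ell=\varepsilon^{-2/5}$. For $\lambda^2\le|y|\le R-\ell$ we have $\psi^2=(1-W)(1+\delta)\ge\kappa\varepsilon^{3/5}$. Monotonicity of $\varphi$, and its decay beyond $R+\ell$, give

$$|\psi(t)|\le C|\psi(y)|e^{-(t-y)/\ell}\qquad(t\ge y\ge R-2\ell).$$

Write $h(t)=\psi(t)[\eta(y)+\int_y^t\eta']$, average over $y\in[R-2\ell,R-\ell]$, and apply Young's inequality. Apply the same kernel bound to the flux $J(y)=-\int_y^\infty\psi h$. This gives

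$$\|h\|^2\le C\varepsilon^{-4/5}A[h],\qquad J(R-\ell)^2\le C\varepsilon^{-3/5}A[h],\qquad \int_{R-\ell}^\infty\frac{J^2}{\psi^2}\le C\varepsilon^{-8/5}A[h]. \tag{12}$$

With (11), it follows that $J^2\le CA[h]/\varepsilon$ on $[0,R-\ell]$ and $\int_{\lambda^2}^\infty J^2/\psi^2=\tilde O(\varepsilon^{-2})A[h]$. The left half-line is treated in the same way.

The perturbations that move the nodes are spanned by $n$ functions $s_j$. Each solves $L_+s_j=0$ between nodes, equals $\psi'(y_j)$ at $y_j$, and vanishes at the other nodes. They are $A$-orthogonal to $H_0$. They decay exponentially in the bulk by (11), and $|s_j/\psi|$ decreases beyond the extreme nodes, so their tails outside $Q$ are negligible to all orders in $\varepsilon$.

By (10), the potential of $L_+$ in cell $j$ is $3\tanh^2(y-y_j)-1+\delta$. Integrating the Riccati equation for $s_j'/s_j$ toward $y_j$, which is the stable direction, gives in that cell

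$$s_j=\tau_j(1+\delta)\,\mathrm{sech}^2(y-y_j),\qquad s_j'/s_j=-2\tanh(y-y_j)+\delta.$$

The matrix $A(s_i,s_j)$ is tridiagonal. The entry $A(s_j,s_{j+1})$ is half the modulus of the Wronskian of the two functions, and evaluation at the midpoint gives $2\varepsilon^2F_j(1+\delta)$. Since $\psi'-\sum_i s_i\in H_0$ and $L_+\psi'=-\varepsilon^2y\psi$, each row sum equals $-\varepsilon^2\langle s_j,y\psi\rangle=-\varepsilon^2(1+\delta)$. Thus $s[\mathbf c]=\sum c_js_j$ satisfies

$$A[s[\mathbf c]]=-2\varepsilon^2\,\mathbf c\cdot(\mathsf M+\delta)\mathbf c. \tag{13}$$

So $L_+$ is invertible and has exactly $n$ negative directions. The implicit function theorem, with compactness from $|\psi|\le\varphi$ and (10), continues each solution to all larger $\mu$, as claimed earlier.

The dilation $w=\frac12(\psi+y\psi')$ satisfies $L_+w=(1-2W)\psi$ exactly, and $w_0=w-\frac12\sum y_js_j$ lies in $H_0$. Hence

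$$\langle s[\mathbf c],\psi\rangle=2\langle s[\mathbf c],W\psi\rangle+A(s[\mathbf c],w)=\varepsilon^2\big(2\,\mathbf c\cdot\mathbf q-\mathbf c\cdot\mathsf M\mathbf q+\delta|\mathbf c|\big). \tag{14}$$

To impose orthogonality to $\psi$, define $\zeta\in H_0$ by $A(\zeta,p)=\langle\psi,p\rangle$ for all $p\in H_0$. Let $\chi$ be a smooth bump supported in $[-\frac12,\frac12]$. The test function $\psi\chi(y/R)$ shows that $A[\zeta]\ge\kappa R$. Subtract from $s[\mathbf c]$ the multiple of $\zeta$ that puts it in $X$, and call the result $\hat s[\mathbf c]$. By (14), the subtracted term has $A$-value $\tilde O(\varepsilon^5)|\mathbf c|^2$. Every $a\in X$ then has the $A$-orthogonal decomposition

$$a=\hat s[\mathbf c]+h,\qquad h\in H\equiv H_0\cap X.$$

Next we evaluate $B$. For $a\in X$ with flux $J=\int_{-\infty}^y\psi a$, the solutions of $L_-b=a$ are $b=\psi\theta$ with $\theta'=-2J/\psi^2$. Consequently

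$$B[a]=2\int J^2/\psi^2. \tag{15}$$

At the nodes both integrations are Hadamard finite parts. No logarithm arises, because $\psi''(y_j)=0$ and $J-J(y_j)=O(|y-y_j|^{3/2})$. The core contributes at most $\tilde O(1)(\sup_Q|J|+\|a\|_{L^2(Q)})^2$ to (15), and the bilinear form obeys the corresponding product bound.

The smooth functions $\beta_j=-\psi\coth(y-y_j)$ satisfy

$$L_-\beta_j=-\frac1{\sinh(y-y_j)}\Big(\frac{\psi}{\sinh(y-y_j)}\Big)'=s_j+\delta\quad\text{on }Q, \tag{16}$$

and $L_-\beta_j$ is negligible outside $Q$. By (10), the matrix $\langle\beta_i,L_-\beta_j\rangle$ equals $-2+\delta$. The flux bounds following (12) then give

$$B[\hat s[\mathbf c]]=-(2+\delta)|\mathbf c|^2,\qquad |B(\hat s[\mathbf c],h)|=\tilde O(\varepsilon^{-1/2})\,|\mathbf c|\,A[h]^{1/2}. \tag{17}$$

The space $H$ carries the phonons. Give it the inner product $A$, and let $K$ be the compact operator that represents $B$ on it. We compare $K$ with its hydrodynamic limit $K_0$ [12]. This acts on functions $P$ of zero mean on $(-R,R)$, with squared norm $2\int P^2$, and represents the form $2\int(\int_{-R}^yP)^2/(1-W)$. Its eigenfunctions are $P_l(y/R)$, with eigenvalues $2/[\varepsilon^2l(l+1)]$.

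Let $Th$ equal $\psi h$ minus its mean on $|y|<R-\ell$, and zero elsewhere. By (11), $\|T\|\le1$. By (12) and (15),

$$K=T^*K_0T+\delta\,\varepsilon^{-2}\quad\text{in operator norm}.$$

Conversely, for $P$ of degree at most $\lambda$, let $IP\in H$ be $\psi(P-\text{const})/(1-W)$, cut off smoothly between $R-2\ell$ and $R-\ell$. Equation (11) shows that $\|IP\|=(1+\delta)\|P\|$ and $\|TIP-P\|=\delta\|P\|$. Expanding the square gives $\|T^*P-IP\|=\delta\|P\|$.

Thus $IP_l$ is an approximate eigenvector of $K$, and the min-max principle excludes additional eigenvalues. The gaps are at least $\kappa\varepsilon^{-2}\lambda^{-3}$. So for $l\le\lambda$ the eigenvalues $1/\sigma_l$ of $K$ are simple, and they and their unit eigenvectors satisfy

$$\sigma_l=\varepsilon^2\big[\tfrac12l(l+1)+\delta\big],\qquad h_l=I\hat P_l+\delta,\qquad \hat P_l=\sqrt{\tfrac{2l+1}{4R}}\,P_l(y/R). \tag{18}$$

All remaining eigenvalues are $O(\varepsilon^{-2}\lambda^{-2})$.

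We can now eliminate the phonons. Define $Y\mathbf c\in H$ by $A(Y\mathbf c,\cdot)=B(\hat s[\mathbf c],\cdot)$, so that $\|Y\|=\tilde O(\varepsilon^{-1/2})$. For $|\sigma|\le C\varepsilon^2\lambda$ and $\sigma\neq\sigma_l$, the eigenvalue problem becomes $h=\sigma(1-\sigma K)^{-1}Y\mathbf c$ and $S(\sigma)\mathbf c=0$, where

$$S(\sigma)=2(\sigma-\varepsilon^2\mathsf M)+\delta\varepsilon^2-\sigma^2Y^*(1-\sigma K)^{-1}Y. \tag{19}$$

Choose $\nu$ smaller than $1/100$ and smaller than all the exponents $\gamma$ used so far.

Suppose first that $\mu$ is not resonant. On the discs $|\sigma-\varepsilon^2\Omega_k^2|\le\frac12\varepsilon^{2+\nu}$ the last term of (19) is $\tilde O(\varepsilon^{3-\nu})$. By Rouché's theorem each disc contains one root, which is real by symmetry. Its eigenvector $a_k$ has $\mathbf c$ parallel to $\mathbf E_k+\delta$ and $A[h]=\tilde O(\varepsilon^{3-2\nu})|\mathbf c|^2$. Hence $A[a_k]<0$, and normalization gives

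$$\mathbf c=(2\varepsilon\Omega_k)^{-1/2}(\mathbf E_k+\delta). \tag{20}$$

These $n$ modes exhaust the negative directions of $A$. They also exhaust those of $B$, because $L_-$ has exactly $n$ negative eigenvalues by Sturm's theorem. Both forms are therefore positive on the $A$-orthogonal complement $\mathcal P$ of the $a_k$ in $X$. The spectral theorem gives a basis of $\mathcal P$ made of modes with $\omega_m>0$, which we call normal. This proves the first sentence of (I).

For the density we need a pointwise bound on $b$. Put $N(a)=\varepsilon^{3/2}|\mathbf c|+A[h]^{1/2}$. If $b=L_+a_1$ and $L_-b=a_2$ with $a_1,a_2\in X$, then

$$|b(y)|=\tilde O\big(\varepsilon^{-3/2}N(a_2)+\varepsilon^{1/2}N(a_1)\big),\qquad|y|\le R/2. \tag{21}$$

Indeed, integrating $\theta'=-2J/\psi^2$ determines $b$, up to a multiple of $\psi$, within the first term. That multiple is fixed by $\langle b,p\rangle=A(a_1,p)$ with $p=\psi\chi(y/R)$, which gives the second term.

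For an anomalous mode, (21) yields $b_k=\tilde O(\varepsilon^{1/2-\nu})$. Hence $v_k=\frac12s[\mathbf c]+\tilde O(\varepsilon^{1/2-\nu})$. Inserting (20), and multiplying by $\sqrt\mu$ to restore trap units, gives the explicit term of (5). It remains to bound the normal modes, which we split at $\Lambda=\varepsilon^{3/4}$.

For $a\in\mathcal P$, the conditions $A(a,a_k)=0$ and (13) give $|\mathbf c|=\tilde O(\varepsilon^{-1/2-\nu})A[h]^{1/2}$. Thus

$$N(a)^2\le CA[a],\qquad a(y)^2=\tilde O(\varepsilon^{-1-2\nu})A[a]\quad(|y|\le R/2).$$

By (17) and (18), also $\omega_m\ge\kappa\varepsilon$. Apply these bounds and (21) to $\sum\alpha_m(a_m,b_m)$, where $\sum\alpha_m^2=1$ and $\omega_m\le\Lambda$. Here $N(a_2)\le C\Lambda^{3/2}$ and $N(a_1)\le C\varepsilon^{-1/2}$. Maximizing over $\alpha$ gives

$$\sum_{0<\omega_m\le\Lambda}\big[a_m(y)^2+b_m(y)^2\big]=\tilde O(\varepsilon^{-3/4}). \tag{22}$$

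For higher frequencies, associate with each $p\in\Sigma$ the function $\tilde p=p-\sum_k\langle a_k,p\rangle b_k$. The form of $L_-$ is nonnegative on such functions, since the $b_k$ span a maximal negative subspace. By (12) and (20),

$$\langle\tilde p,L_-\tilde p\rangle=\langle p,L_-p\rangle+\sum_k|\omega_k|\langle a_k,p\rangle^2\le C\|p\|_\Sigma^2.$$

Let $a=\sum\alpha_ma_m$ be any finite sum of normal modes. Then $\|a\|^2=\langle\sum\alpha_mb_m/\omega_m,L_-\tilde a\rangle$, so the Cauchy-Schwarz inequality gives $\|a\|^4\le C\|a\|_\Sigma^2\sum\alpha_m^2/\omega_m$. Combining this with $\|a\|_\Sigma^2\le C(A[a]+\|a\|^2)$, we find

$$\sup a^2\le C\|a\|^2_\Sigma\le C\sum\alpha_m^2(\omega_m+\omega_m^{-1}).$$

The same argument applies with $(a,L_+)$ and $(b,L_-)$ exchanged. The bound needed there is $|\omega_k|\langle b_k,p\rangle^2=A(a_k,p)^2/|\omega_k|\le C\|p\|_\Sigma^2$, which follows from (13) and $A(a_k,p)=\tilde O(\varepsilon^{1-\nu})\|p\|_\Sigma$. By duality,

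$$\sum_{\omega_m>0}\frac{a_m(y)^2+b_m(y)^2}{\omega_m+\omega_m^{-1}}\le C\qquad\text{for all }y. \tag{23}$$

The modes with $\Lambda<\omega_m<2$ therefore contribute $O(1/\Lambda)$. For $2^i\le\omega_m<2^{i+1}$ with $i\ge1$, we use the second of Eqs. (2). It bounds $|v_m|$ by the convolution of $|u_m|$ with the kernel of $(-\frac12\partial_y^2+2^i-1)^{-1}$, whose integral is $1/(2^i-1)$. By (23) this block contributes $O(2^{-i})$, which is summable. Together with (22), the normal modes contribute $\tilde O(\varepsilon^{-3/4})$, or $\tilde O(\mu^{5/4})$ in trap units. This completes the proof of (I).

We come to the resonances. Let $\mu\in I_{kl}$ with $k$ odd and $l$ even. We work in the sector where $\psi a$ is even. There $c_{n+1-j}=-c_j$, so $\sum c_j=0$. The coupling to the resonant phonon is the vector $\mathbf G$ defined by $\mathbf G\cdot\mathbf c=\sigma_lB(\hat s[\mathbf c],h_l)$.

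The eigenvalue equation for $h_l$ provides a function $b$ with $L_-b=\sigma_lh_l$ and $\langle b,p\rangle=A(h_l,p)$ for all $p\in H_0$. Since $\langle b,\zeta\rangle=\langle\psi,h_l\rangle=0$, we have exactly

$$\mathbf G\cdot\mathbf c=\langle s[\mathbf c],b\rangle.$$

The flux of $h_l$ is odd, so (11) bounds it by $C|y|^{1/2}$. Integrating outward from the center, we get

$$b=\Theta\psi+\tilde b,\qquad \tilde b=\tilde O(\varepsilon^2)(1+|y|)^{3/2}\quad(|y|\le R/2),$$

where $\Theta$ is the value of $b/\psi$ at $y=0$. To find it, test with $p=\psi\chi(y/r)$. Take $r=\varepsilon^{\gamma-1}$, where $\varepsilon^\gamma$ bounds the error of $h_l$ in (18). After division by $r$, both that error and $\tilde b$ contribute $\delta\varepsilon^{1/2}$. Equation (11) then gives

$$\Theta=2\hat P_l(0)(1+\delta)=\sqrt{(2l+1)/R}\;P_l(0)(1+\delta). \tag{24}$$

Between nodes, $L_+(h_l-\Theta w_0)=\tilde b+2\Theta W\psi$, and the right side is $\tilde O(\varepsilon^2)$ for $|y|\le2\lambda^2$. The local coercivity of $A$ on $H_0$, used with an exponential weight, gives $h_l=\Theta w_0+\tilde O(\varepsilon^2)$ on $Q$. In particular $h_l=\tilde O(\varepsilon^{1/2})$ there, which improves the bound on $\tilde b$ to $\tilde O(\varepsilon^{5/2})$ on $Q$.

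Since $\sum c_j=0$, the function $\sum c_j\beta_j$ is negligible outside $Q$. By (16), for $|\mathbf c|=1$,

$$\langle s[\mathbf c],\tilde b\rangle=\sigma_l\Theta\sum_jc_j\langle\beta_j,w_0\rangle_Q+\delta\varepsilon^{5/2}.$$

From (10), on $Q$,

$$\psi w_0=\tfrac12+\sum_i\xi(y-y_i)+\delta,\qquad \xi(z)=\tfrac12(z\tanh z-1)\,\mathrm{sech}^2z.$$

The function $\xi$ is even, with integral $-\frac12$. The principal value of $\int_Q\coth(y-y_j)\,dy$ is $-2y_j+\delta$. Therefore

$$\langle\beta_j,w_0\rangle_Q=q_j+\tfrac12\sum_{i\ne j}\mathrm{sgn}(i-j)+\delta=q_j-j+\tfrac{n+1}2+\delta.$$

Adding $\Theta$ times (14), and writing $\mathbf j=(1,\dots,n)$, we obtain

$$\mathbf G\cdot\mathbf c=\Theta\big[\varepsilon^2(2\,\mathbf c\cdot\mathbf q-\mathbf c\cdot\mathsf M\mathbf q)+\sigma_l\,\mathbf c\cdot(\mathbf q-\mathbf j)+\delta\varepsilon^2\big]. \tag{25}$$

In particular $|\mathbf G|=\tilde O(\varepsilon^{5/2})$.

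For $\mathbf c=\mathbf E_k$ we have $\sigma_l=\varepsilon^2(\Omega_k^2+\delta)$, and the two largest terms of (25) cancel. Equations (3) and (4) imply $\mathsf M\mathbf j=\frac12\mathbf j+\mathbf q$, so that

$$\mathbf E_k\cdot\mathbf q=(\Omega_k^2-\tfrac12)\,\mathbf E_k\cdot\mathbf j. \tag{26}$$

What survives is

$$\mathbf G\cdot\mathbf E_k=\varepsilon^2\Theta\big[(\Omega_k^2-1)\,\mathbf E_k\cdot\mathbf j+\delta\big]. \tag{27}$$

*This coupling does not vanish.* For $k=1$, $|\mathbf E_1\cdot\mathbf j|\to[n(n^2-1)/12]^{1/2}$. For odd $k\ge3$, Eq. (3) gives $q_j=\text{const}+\bar d\,j+r_j$, with

$$\bar d=\lambda-\tfrac12\ln(\lambda/32),\qquad r_{j+1}-r_j\to-\tfrac12\ln[j(n-j)].$$

Equation (26) becomes $(\Omega_k^2-\frac12-\bar d)\,\mathbf E_k\cdot\mathbf j=\mathbf E_k\cdot\mathbf r$. By Rodrigues' formula for the discrete Chebyshev polynomials, the right side tends to a sum of $k$-th differences of $r$ with weights of one sign. These differences are all positive, because the even derivatives of the logarithm are negative. Hence $|\mathbf E_k\cdot\mathbf j|\ge\kappa/\lambda$, which dominates $\delta$.

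Finally we separate the resonant phonon in (19):

$$S(\sigma)=S_0(\sigma)-\frac{\sigma^2\,\mathbf G\mathbf G^{T}}{\sigma_l(\sigma_l-\sigma)}.$$

On $|\sigma-\sigma_l|\le\varepsilon^2/2$ the matrix $S_0$ is analytic and equals $2(\sigma-\varepsilon^2\mathsf M)+\delta\varepsilon^2$. It is singular at one real point $\tilde\sigma=\varepsilon^2[\Omega_k^2+o(\varepsilon^\nu)]$. On the smaller disc $|\sigma-\sigma_l|\le3\varepsilon^{2+\nu}$, Cauchy's estimates give $(\sigma-\tilde\sigma)S_0^{-1}=\frac12\mathbf E_k\mathbf E_k^T+\delta$. The equation $\det S=0$ there reads

$$(\sigma-\tilde\sigma)(\sigma-\sigma_l)=-Z(\sigma),\qquad Z(\sigma)=\tfrac12\sigma_l(\mathbf G\cdot\mathbf E_k)^2(1+\delta), \tag{28}$$

with $Z$ analytic and real on the real axis. By Rouché's theorem it has exactly two roots in this disc.

The difference $\tilde\sigma-\sigma_l$ is continuous in $\mu$. At the two ends of $I_{kl}$ it has opposite signs and is much larger than $\sqrt{|Z|}$, so both roots are real there. At some intermediate point it vanishes, and the roots are $\sigma_l\pm i\sqrt{Z(\sigma_l)}\,(1+\delta)$. The growth rate is then

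$$\mathrm{Im}\,\omega=\frac{|\mathbf G\cdot\mathbf E_k|}{2\sqrt2}(1+\delta).$$

Inserting (24) and (27) and dividing by $\varepsilon$ gives (6). The roots remain complex on an open interval by continuity, which proves (II).

Now move from an end of $I_{kl}$ toward this interval, up to the first point at which the two roots coincide. The double root differs from $\tilde\sigma$ and $\sigma_l$, because $Z\ne0$. So $S$ is a rank-one perturbation of an invertible matrix, and its kernel is one-dimensional. The two eigenvectors, scaled to $\|a\|=1$, thus converge up to sign to the same limit. They are $A$-orthogonal before they merge, so $\int(u^2-v^2)=A[a]/\omega\to0$. Restoring the normalization (2) forces $\int v^2\to\infty$, which proves (III).

In summary, the anomalous modes account for the filling of the notches at all large $\mu$ outside a sparse set. Since $g\sim\frac43\sqrt2\,\mu^{3/2}$ and $C_j=\sqrt2/n+O(\lambda^{-1/2})$, the density at each notch approaches $3g/(32n)$. Each notch of a chain is therefore asymptotically $n$ times darker than a single soliton, although this limit is approached slowly.

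The sparse set contains true instabilities. A mode of complex frequency has zero norm, so inside the windows there is no quasiparticle vacuum and the rule of one anomalous mode per soliton fails. For the breathing mode $k=1$,

$$\Gamma_{1l}\sim2^{-3/4}\sqrt{\frac{n(n^2-1)}{12\pi}}\;\mu^{-3/2}\ln\mu .$$

For two solitons, Eq. (3) places the windows at

$$\mu_l=\tfrac18\sqrt{l^2+l-1}\;e^{(l^2+l-1)/2}(1+\delta),\qquad l\text{ even}.$$

Extrapolated to $l=2$, this gives $\mu\approx3.4$, inside the known unstable range $2.5<\mu\lesssim6.9$ [5]. For $l=4$ it gives $\mu\approx7\times10^3$, which suggests why the recurrence is not seen at moderate coupling. These two numbers are only indicative, since we have not made the threshold in $l$ explicit. We have also left open whether the resonances with even $k$ are unstable.

---

[1] Th. Busch and J. R. Anglin, Phys. Rev. Lett. **84**, 2298 (2000).

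[2] C. K. Law, P. T. Leung and M.-C. Chu, arXiv:cond-mat/0110428.

[3] J. Dziarmaga and K. Sacha, arXiv:cond-mat/0202146; J. Dziarmaga, Z. P. Karkuszewski and K. Sacha, arXiv:cond-mat/0212492.

[4] D. A. Zezyulin, G. L. Alfimov, V. V. Konotop and V. M. Pérez-García, arXiv:0804.4592; see also G. Theocharis *et al.*, arXiv:0909.2122.

[5] A. Chernyavsky, P. G. Kevrekidis and D. E. Pelinovsky, arXiv:1711.02191, Sec. 2. Their chemical potential is twice ours.

[6] D. Pelinovsky, Nonlinear Anal. **73**, 2631 (2010).

[7] M. P. Coles, D. E. Pelinovsky and P. G. Kevrekidis, Nonlinearity **23**, 1753 (2010); equation numbers refer to arXiv:0910.5249.

[8] K. Kanada and T. Misumi, arXiv:2612.40466.

[9] P. H. Rabinowitz, J. Funct. Anal. **7**, 487 (1971).

[10] T. Kapitula, P. Kevrekidis and D. Yan, arXiv:1212.2951.

[11] R. Ignat and V. Millot, J. Funct. Anal. **233**, 260 (2006); C. Gallo and D. Pelinovsky, Asymptot. Anal. **73**, 53 (2011).

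[12] S. Stringari, Phys. Rev. A **58**, 2385 (1998).
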